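\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\evord}{\dashrightarrow}
\newcommand{\iiPoms}{\mathsf{iiPoms}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Lang}{\mathsf{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fs}{\mathsf{s}}
\newcommand{\ft}{\mathsf{t}}

\title{Logic and Higher-Dimensional Automata:\\ A Short Proof via Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Logic and Higher-Dimensional Automata via Traces}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Amrane, Bazille, Fahrenberg and Fortin showed that the language of a finite
higher-dimensional automaton (HDA) can be defined in monadic second-order logic
(MSO), and that the subsumption closure of an MSO-definable set of interval
ipomsets of bounded width is such a language. Their proof depends on the Kleene
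theorem for HDAs. We give a short proof which assumes no result about HDAs. Its
main step is that, after colouring with boundedly many colours, an interval
ipomset of bounded width is a Mazurkiewicz trace. The HDA is then obtained by
filling in the cubes of a minimal word automaton. The same colouring yields a
formula for the subsumption closure directly.
\end{abstract}

\section{Introduction}

By the theorem of B\"uchi, Elgot and Trakhtenbrot~\cite{Buchi,Elgot,Trakh},
finite automata and monadic second-order logic (MSO) describe the same sets of
finite words. The theorem has counterparts for many models of concurrency, where
executions are partial orders; examples are Mazurkiewicz traces~\cite{Thomas},
local traces~\cite{KM} and message sequence charts~\cite{Kuske}.

For \emph{higher-dimensional automata} (HDAs)~\cite{Pratt,Glabbeek}, executions
are interval pomsets with interfaces, or \emph{ipomsets}~\cite{FJSZ21}. The
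language of a finite HDA has bounded width and is closed under
\emph{subsumption}, that is, under adding precedence. Amrane, Bazille, Fahrenberg
and Fortin~\cite{ABFF} proved that every such language is MSO-definable, and
that the subsumption closure of every MSO-definable set of bounded width is the
language of a finite HDA. This paper gives a simpler proof of their theorem.

The hard direction goes from MSO to HDAs. In~\cite{ABFF}, and in the streamlined
version~\cite{ABCFFZ}, an ipomset is written as a word of starters and
terminators, in which one event occupies many positions. The formula is
translated to these words and then to a rational expression. The HDA itself
comes from the Kleene theorem for HDAs~\cite{FJSZ24}, whose long proof requires
HDAs with interfaces, cylinders and (co)fibrations. Other known constructions do
not replace this step as they stand. The Myhill--Nerode theorem~\cite{FZ} and
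the algebraic characterisation of~\cite{ELZ} produce HDAs for sets which are
already closed under subsumption. The easier Kleene theorem of~\cite{BDFZ}
produces partial HDAs.

We use a different encoding, with one letter per event. A greedy colouring shows
that each ipomset of width at most $k$ is a Mazurkiewicz trace over a fixed
finite alphabet (Lem.~\ref{lem:colour}). The colours record which events are
concurrent, and this record survives when precedence is added, which takes care
of subsumption. A formula now defines a regular set of words closed under
commutation, and the HDA can be written down explicitly: a cell is a state of
the minimal automaton together with a set of commuting letters. The only results
we import are the classical theorem for words and Fishburn's description of
interval orders. We also obtain a direct construction of a formula for the
subsumption closure, as asked for in the conclusion of~\cite{ABFF}.

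From HDAs to MSO we keep the plan of~\cite{ABFF}, which is to guess a run along
a decomposition definable in the ipomset. We guess cells instead of steps. This
leaves four conditions to check instead of ten, and we need not appeal to the
uniqueness of sparse step decompositions.

The ingredients have precedents. Reducing a class of pomsets to traces by
relabelling is a known method, see Kuske~\cite{Kuske}; the chain coverings of
Droste, Gastin and Kuske~\cite{DGK} and the work on step transition systems
in~\cite{KM,FM} are closely related. Our alphabet is a variant of the target
graphs used by Ne\v{s}et\v{r}il and Raspaud~\cite{NR}, following~\cite{RS,AM},
to colour mixed graphs. The passage from MSO over traces to MSO over words is
that of Thomas~\cite{Thomas}, and filling commuting transitions with cubes is
the usual way to view an asynchronous transition system as an
HDA~\cite{Glabbeek,GM}. Our contribution is the observation that interval
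ipomsets of bounded width, with their event order and interfaces, admit such an
encoding, and that the theorem follows from it.

Sections~\ref{sec:ipoms} and~\ref{sec:hda} introduce ipomsets and HDAs, and
Section~\ref{sec:mso} states the theorem. Its two directions are proved in
Sections~\ref{sec:tohda} and~\ref{sec:tomso}.

\section{Pomsets with Interfaces}\label{sec:ipoms}

Let $\Sigma$ be a finite alphabet. An \emph{ipomset}
$(P,{<},{\evord},S,T,\lambda)$ consists of a finite set $P$ of events, a strict
partial order $<$ (\emph{precedence}), a relation $\evord$ (\emph{event order}),
a set $S$ of $<$-minimal events (\emph{sources}), a set $T$ of $<$-maximal
events (\emph{targets}) and a labelling $\lambda:P\to\Sigma$. Any $x,y\in P$
satisfy exactly one of
\[
  x=y,\qquad x<y,\qquad y<x,\qquad x\evord y,\qquad y\evord x,
\]
and are called \emph{concurrent} in the last two cases. On each $<$-antichain,
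$\evord$ is a linear order.\footnote{This is implicit in~\cite{ABFF}.
In~\cite{ABCFFZ}, $\evord$ is required to be acyclic. For interval orders the
two conditions agree: interval graphs are chordal, so a shortest $\evord$-cycle
would be a triangle.} We say that $y$ \emph{covers} $x$ if $x<y$ and there is no
$z$ with $x<z<y$.

All our ipomsets are \emph{interval}: there are real intervals $[\ell(x),r(x)]$
such that $x<y$ iff $r(x)<\ell(y)$. By Fishburn's theorem~\cite{Fishburn}, a
finite partial order has this property if and only if $x<y$ and $x'<y'$ together
imply $x<y'$ or $x'<y$. We identify isomorphic ipomsets and write $\iiPoms$ for
the set of all of them. The \emph{width} of an ipomset is the largest size of an
antichain. For $L\subseteq\iiPoms$, the members of width at most $k$ form
$L_{\le k}$.

We write $P\sqsubseteq Q$, and say that $Q$ \emph{subsumes} $P$, if up to
isomorphism $P$ and $Q$ have the same events, labels, sources and targets, and
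\[
  {<_Q}\subseteq{<_P},\qquad {\evord_P}\subseteq{\evord_Q}.
\]
The \emph{subsumption closure} of $L$ is
$L\down=\{P\in\iiPoms\mid P\sqsubseteq Q\text{ for some }Q\in L\}$.

A \emph{conclist} is a finite $\Sigma$-labelled set with a linear order
$\evord$; any antichain of an ipomset is one. Isomorphic conclists are
identified along their unique isomorphism. A conclist $U$, with empty
precedence, becomes a \emph{starter} by choosing $S\subseteq U$ and $T=U$, and a
\emph{terminator} by choosing $S=U$ and $T\subseteq U$. For $S=T=U$ we get the
identity $\id_U$. If $T_P$ and $S_Q$ are the same conclist, we may assume
$P\cap Q=T_P=S_Q$. The \emph{gluing} $P*Q$ then has events $P\cup Q$, sources
$S_P$, targets $T_Q$, the labels and event orders of $P$ and $Q$, and precedence
${<_P}\cup{<_Q}\cup\big((P\setminus T_P)\times(Q\setminus S_Q)\big)$.

We work with the familiar presentation of interval orders by sequences of
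antichains~\cite{Fishburn,JK}. A \emph{schedule} of $P$ is a sequence
$U_0,\dots,U_n$ of subsets of $P$ such that
\begin{itemize}
\item $U_0=S$ and $U_n=T$;
\item for each $x\in P$, the set $\{i\mid x\in U_i\}$ is a nonempty interval
  $[\ell(x),r(x)]$ of integers;
\item $x<y$ if and only if $r(x)<\ell(y)$.
\end{itemize}
Thus two distinct events are concurrent if and only if some $U_i$ contains both.
In particular, each $U_i$ is a conclist.

\begin{lemma}\label{lem:schedule}
Every ipomset has a schedule.
\end{lemma}

\begin{proof}
Choose intervals with endpoints in $\{1,\dots,n-1\}$, for some $n\ge1$. Reset
$\ell(y)$ to $0$ for sources $y$, and $r(x)$ to $n$ for targets $x$. This does
not affect the relation $r(x)<\ell(y)$, which already fails when $y$ is a source
or $x$ is a target. Let $U_i=\{x\mid \ell(x)\le i\le r(x)\}$. \qed
\end{proof}

\section{Higher-dimensional automata}\label{sec:hda}

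An \emph{HDA} is a finite set $\HH$ of \emph{cells}, with subsets $\bot$ and
$\top$ of \emph{start} and \emph{accept} cells. Each cell $q$ has a conclist
$\ev(q)$ as its \emph{type}, and for each $A\subseteq\ev(q)$ it has two
\emph{faces} $\delta^0_A(q)$ and $\delta^1_A(q)$ of type $\ev(q)\setminus A$.
For disjoint $A,B$ and $\nu\in\{0,1\}$, the precubical identities
hold:\footnote{These are the identities of the presheaf
definition~\cite{FJSZ24,BDFZ}. Only commutation is displayed in~\cite{ABFF}, but
merging consecutive steps of a path, as is done there, presupposes this
definition.}
\[
  \delta^\nu_\emptyset(q)=q,\qquad
  \delta^\nu_A\delta^\nu_B=\delta^\nu_{A\cup B},\qquad
  \delta^0_A\delta^1_B=\delta^1_B\delta^0_A .
\]
A \emph{path} is a sequence of cells $q_0,\dots,q_n$ together with, for each
$i\ge1$, either
\begin{itemize}
\item an \emph{upstep} $q_{i-1}=\delta^0_A(q_i)$, to which we associate the
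  starter $P_i$ on $\ev(q_i)$ with sources $\ev(q_i)\setminus A$; or
\item a \emph{downstep} $q_i=\delta^1_A(q_{i-1})$, to which we associate the
  terminator $P_i$ on $\ev(q_{i-1})$ with targets $\ev(q_{i-1})\setminus A$.
\end{itemize}
Its \emph{event ipomset} is $\id_{\ev(q_0)}*P_1*\dots*P_n$. The language
$\Lang(\HH)$ collects the event ipomsets of the paths with $q_0\in\bot$ and
$q_n\in\top$. Sets of this form are called \emph{regular}.

Let us restate this definition in terms of schedules. A \emph{run} on a schedule
$U_0,\dots,U_n$ is a sequence of cells $q_0,\dots,q_n$, of types
$U_0,\dots,U_n$, such that
\begin{equation}\label{eq:run}
  \delta^1_{U_{i-1}\setminus U_i}(q_{i-1})=\delta^0_{U_i\setminus U_{i-1}}(q_i)
  \qquad(1\le i\le n).
\end{equation}
It is \emph{accepting} if $q_0\in\bot$ and $q_n\in\top$.

\begin{lemma}\label{lem:run}
$P\in\Lang(\HH)$ if and only if some schedule of $P$ carries an accepting run.
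\end{lemma}

\begin{proof}
Call a schedule \emph{nested} if, of any two consecutive sets, one contains the
other. In a gluing $\id_{U_0}*P_1*\dots*P_n$ of starters and terminators, let
$U_i$ be the set of targets of $P_i$. Then $U_0,\dots,U_n$ is a nested schedule
of the gluing, by induction on $n$: a terminator $P_n$ adds neither events nor
precedence, and a starter $P_n$ puts its new events after exactly the events
outside $U_n$.

Conversely, given a nested schedule of $P$, glue the starters and terminators
which lead from each $U_{i-1}$ to $U_i$. The result has the same events, labels
and schedule as $P$, and the same event order on each $U_i$, so it is $P$. For
nested sets, \eqref{eq:run} says that $q_{i-1}$ and $q_i$ are joined by the
corresponding upstep or downstep. Hence the paths with event ipomset $P$ are the
runs on nested schedules of $P$.

Any run becomes a run on a nested schedule if we insert, between positions $i-1$
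and $i$, the set $U_{i-1}\cap U_i$ with the cell in~\eqref{eq:run}. \qed
\end{proof}

\section{MSO}\label{sec:mso}

We view an ipomset as a relational structure with binary relations $<$ and
$\evord$, a unary predicate for each $a\in\Sigma$, and unary predicates $\fs$
and $\ft$ for sources and targets. MSO formulas are built from these, equality
and membership $x\in X$, using Boolean connectives and quantifiers over elements
and sets. Structures may be empty. A sentence $\varphi$ \emph{defines} the set
$\Lang(\varphi)=\{P\in\iiPoms\mid P\models\varphi\}$.

Recall that MSO can express the transitive closure of a definable relation, and
can quantify over maps into a fixed finite set by using one set variable per
value. By Fishburn's theorem, there is a first-order sentence $\theta_k$ whose
finite models are exactly the members of $\iiPoms_{\le k}$.

Words are structures too, with the order of positions and one predicate per
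letter. We use the classical theorem in the following
form~\cite{Buchi,Elgot,Trakh}: from an MSO sentence about words over a finite
alphabet one can construct a finite automaton accepting exactly its models.

Here is the theorem to be proved.

\begin{theorem}[\cite{ABFF}]\label{th:main}
Let $L\subseteq\iiPoms$.
\begin{enumerate}
\item If $L$ is MSO-definable and $k\in\mathbb N$, then $L_{\le k}\down$ is
  regular.
\item If $L$ is regular, then $L$ is MSO-definable.
\end{enumerate}
Both translations are effective.
\end{theorem}

In particular, regularity and MSO-definability coincide for subsumption-closed
subsets of $\iiPoms_{\le k}$.

\section{From MSO to HDAs}\label{sec:tohda}

Fix $k$ and consider the finite alphabet
\[
  \Gamma=\Sigma\times 2^{\{\fs,\ft\}}\times\{1,\dots,2k\}\times\mathbb Z_3^{2k}.
\]
A letter thus has a \emph{label}, a set of \emph{flags}, an \emph{index} and a
\emph{vector}. For $\gamma$ with index $i$ and vector $u$, and $\gamma'$ with
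index $j$ and vector $v$, put
\[
  \langle\gamma,\gamma'\rangle=v_i-u_j\in\mathbb Z_3 .
\]
The two letters are \emph{dependent} if this value is $0$ and \emph{independent}
otherwise. We write $\gamma\evord\gamma'$ if it is $1$. Since
$\langle\gamma',\gamma\rangle=-\langle\gamma,\gamma'\rangle$, each letter is
dependent with itself, and independent letters are related by $\evord$ in
exactly one direction.

A word $w=w_1\dots w_m\in\Gamma^*$ determines a structure $[w]$ on its
positions, which we call its \emph{trace}:
\begin{itemize}
\item labels, sources and targets are given by the labels and flags of the
  letters;
\item precedence is the transitive closure of the relation ``$x$ is to the left
  of $y$, and $w_x,w_y$ are dependent'';
\item $x\evord y$ if $x,y$ are incomparable for precedence and $w_x\evord w_y$.
\end{itemize}
In general $[w]$ need not belong to $\iiPoms$. Its relations are MSO-definable
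in $w$. Up to isomorphism, it is unchanged by a \emph{commutation}, that is, by
swapping two adjacent independent letters.

A \emph{colouring} of an ipomset $P$ is a map $c:P\to\Gamma$ such that
\begin{enumerate}
\item[(C1)] $c(x)$ has the label of $x$, and $x\evord y$ implies
  $c(x)\evord c(y)$;
\item[(C2)] $c(x)$ has the flag $\fs$ iff $x\in S$, and the flag $\ft$ iff
  $x\in T$.
\end{enumerate}
A \emph{code} of $P$ is a word $c(x_1)\dots c(x_m)$, where $c$ is a colouring
and $x_1,\dots,x_m$ is a linear extension of $(P,<)$. The following lemma is the
heart of the proof.

\begin{lemma}\label{lem:colour}
Every $Q\in\iiPoms_{\le k}$ has a colouring $c$ such that $c(x)$ and $c(y)$ are
dependent whenever $y$ covers $x$.
\end{lemma}

\begin{proof}
Order the events by their left endpoints, breaking ties arbitrarily. This linear
order $\prec$ extends $<$ and satisfies
\begin{equation}\label{eq:left}
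  z<y'\preceq y\quad\Longrightarrow\quad z<y .
\end{equation}
For $y\in Q$ let
\[
  N(y)=\{x\preceq y\mid\text{there is no $z$ with }x<z<y\}.
\]
This set contains $y$. It contains no chain $x<z<y'$, since \eqref{eq:left}
would give $x<z<y$. It is therefore a union of two antichains, and
$|N(y)|\le 2k$.

Going through the events in the order $\prec$, we can thus give each $y$ an
index $h(y)\in\{1,\dots,2k\}$ different from those of the other members of
$N(y)$. Then $h$ is injective on every $N(y)$: if $x\prec y'$ both lie in
$N(y)$, then $x\in N(y')$ by~\eqref{eq:left}, and so $h(x)\ne h(y')$.

Let $c(y)$ have the label and flags of $y$, the index $h(y)$, and a vector $u^y$
which we again choose in the order $\prec$. For $x\in N(y)\setminus\{y\}$ we
require
\[
  \langle c(x),c(y)\rangle=u^y_{h(x)}-u^x_{h(y)}=
  \begin{cases}
    1&\text{if }x\evord y,\\
    -1&\text{if }y\evord x,\\
    0&\text{if }x<y.
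  \end{cases}
\]
The vectors $u^x$ are already fixed, and these equations concern distinct
coordinates of $u^y$, so they can all be satisfied. If $x\prec y$ are
concurrent, or if $y$ covers $x$, then $x\in N(y)\setminus\{y\}$. Hence $c$ is
as claimed. \qed
\end{proof}

\begin{example}\label{ex:layers}
Let $Q_n$ consist of $n$ layers, each made of two concurrent $a$-events and each
preceding the next, without sources or targets. For $k=2$, take letters
$\gamma_1,\dots,\gamma_4$ with label $a$, no flags, indices $1,\dots,4$ and
vectors $0000$, $1000$, $0000$, $0010$. Then $\gamma_1\evord\gamma_2$ and
$\gamma_3\evord\gamma_4$, and all other pairs are dependent. The word
$w=(\gamma_1\gamma_2\gamma_3\gamma_4)^n$ is a code of $Q_{2n}$, and
$[w]=Q_{2n}$. It is also a code of the chain $a^{4n}\sqsubseteq Q_{2n}$: the
colours remember the concurrency which the chain has lost.
\end{example}

\begin{lemma}\label{lem:code}
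Let $L\subseteq\iiPoms_{\le k}$ and $P\in\iiPoms$. Then $P\in L\down$ if and
only if $P$ has a code $w$ with $[w]\in L$.
\end{lemma}

\begin{proof}
Let $w$ be any code of an ipomset $R$, and identify positions with events. By
(C1), distinct events with dependent colours are comparable in $R$, and $w$
lists them in that order. This gives the first of the inclusions
\begin{equation}\label{eq:incl}
  {<_{[w]}}\subseteq{<_R},\qquad {\evord_R}\subseteq{\evord_{[w]}},
\end{equation}
and the second follows from the first and (C1). Labels, sources and targets
agree. So if $w$ is a code of $P$ and $[w]\in L$, then $P\sqsubseteq[w]$ and
$P\in L\down$.

Conversely, let $P\sqsubseteq Q\in L$. Colour $Q$ as in Lem.~\ref{lem:colour},
and read the colours along a linear extension of $<_P$. By the definition of
$\sqsubseteq$, the resulting word $w$ is a code of both $P$ and $Q$.
Apply~\eqref{eq:incl} with $R=Q$. The first inclusion is an equality, because
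$<_{[w]}$ is transitive and contains all covering pairs of $Q$. Then so is the
second, because both relations orient exactly the incomparable pairs, each in
one direction. Hence $[w]=Q\in L$. \qed
\end{proof}

It remains to build an HDA which guesses a code.

\begin{lemma}\label{lem:cubes}
Let $K\subseteq\Gamma^*$ be a regular set of words, closed under commutation.
Suppose that each word of $K$ has exactly $\sigma$ positions flagged $\fs$ and
$\tau$ positions flagged $\ft$. Then the set of ipomsets with a code in $K$ is
regular.
\end{lemma}

\begin{proof}
Take the minimal complete deterministic automaton of $K$, and write $p\cdot w$
for the state reached from $p$ by reading $w$. Its states are the quotients
$v^{-1}K$, so $p\cdot\gamma\gamma'=p\cdot\gamma'\gamma$ whenever
$\gamma,\gamma'$ are independent. Call $C\subseteq\Gamma$ a \emph{clique} if
$\evord$ orders it linearly. A clique is a conclist, and the state $p\cdot C$,
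reached by reading its letters in any order, is well defined.

The cells of $\HH$ are the pairs $(p,C)$ of a state and a clique, with
\[
  \ev(p,C)=C,\qquad
  \delta^0_A(p,C)=(p,\,C\setminus A),\qquad
  \delta^1_A(p,C)=(p\cdot A,\,C\setminus A).
\]
The precubical identities are immediate. The cell $(p,C)$ is a start cell if $p$
is initial and $C$ consists of $\sigma$ letters, all flagged $\fs$. It is an
accept cell if $p\cdot C$ is final and $C$ consists of $\tau$ letters, all
flagged $\ft$.

Fix any schedule $U_0,\dots,U_n$ of an ipomset $P$. A cell of type $U_i$ is the
same as a state $p_i$ together with a map $c_i:U_i\to\Gamma$ preserving labels
and $\evord$; its clique is $c_i(U_i)$. Equation~\eqref{eq:run} reads
\[
  p_i=p_{i-1}\cdot c_{i-1}(U_{i-1}\setminus U_i),\qquad
  c_{i-1}(U_{i-1}\cap U_i)=c_i(U_{i-1}\cap U_i).
\]
As both maps are strictly increasing, the second equality says that they agree
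on $U_{i-1}\cap U_i$. Now each event lies in consecutive sets of the schedule,
and any two concurrent events lie in a common one. Hence the runs with $p_0$
initial correspond exactly to the maps $c:P\to\Gamma$ satisfying (C1), the $c_i$
being the restrictions of $c$.

Given such a map, let $w$ list the letters $c(x)$ in order of nondecreasing
right endpoints $r(x)$. This order is a linear extension of $<$, and
$p_n\cdot c(U_n)=p_0\cdot w$. So the run is accepting if and only if $w\in K$
and $P$ has $\sigma$ sources, all flagged $\fs$ by $c$, and $\tau$ targets, all
flagged $\ft$. By the hypothesis on flags, this holds if and only if $w\in K$
and $c$ satisfies (C2).

Finally, whether $w\in K$ does not depend on the linear extension used. Indeed,
any two linear extensions are connected by swaps of adjacent concurrent events,
and such events have independent colours. Thus the schedule carries an accepting
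run if and only if $P$ has a code in $K$. We conclude by
Lems.~\ref{lem:schedule} and~\ref{lem:run}. \qed
\end{proof}

The first assertion of Thm.~\ref{th:main} follows.

\begin{proposition}\label{prop:tohda}
From an MSO sentence $\varphi$ and $k\in\mathbb N$ one can construct an HDA with
language $\Lang(\varphi)_{\le k}\down$.
\end{proposition}

\begin{proof}
For $0\le\sigma,\tau\le k$, let $\psi_{\sigma,\tau}$ be the conjunction of
$\varphi$, $\theta_k$ and ``there are exactly $\sigma$ sources and $\tau$
targets''. Let $K=\{w\in\Gamma^*\mid[w]\models\psi_{\sigma,\tau}\}$. Replacing
the atomic formulas of $\psi_{\sigma,\tau}$ by their definitions in $w$ shows
that $K$ is an MSO-definable set of words, hence regular. It is closed under
commutation, and its words have the required numbers of flags. By
Lems.~\ref{lem:code} and~\ref{lem:cubes} we obtain an HDA for
$\Lang(\psi_{\sigma,\tau})\down$. Take the disjoint union of these HDAs over all
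$\sigma$ and $\tau$. \qed
\end{proof}

Lemma~\ref{lem:code} also gives a formula for the closure without any automata.
This is not needed for Thm.~\ref{th:main}.

\begin{corollary}\label{cor:closure}
For fixed $\Sigma$ and $k$, the set $\Lang(\varphi)_{\le k}\down$ is defined by
an MSO sentence of length $O(|\varphi|)$.
\end{corollary}

\begin{proof}
If the code $w$ of $P$ comes from the colouring $c$, then $<_{[w]}$ is the
transitive closure of ``$x<_P y$ and $c(x),c(y)$ are dependent''. So all
relations of $[w]$ are defined in $(P,c)$ by fixed formulas. Substitute these
into $\varphi\wedge\theta_k$, and say that some colouring $c$ satisfies the
result. \qed
\end{proof}

\section{From HDAs to MSO}\label{sec:tomso}

Fix an HDA $\HH$. We first shorten runs until their schedule can be defined in
the ipomset. Call a schedule $U_0,\dots,U_{n+1}$, with $n\ge1$, \emph{reduced}
if $U_0\subseteq U_1$, $U_n\supseteq U_{n+1}$, and for $1\le i<n$ neither of
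$U_i$ and $U_{i+1}$ contains the other.

\begin{lemma}\label{lem:reduce}
Every ipomset $P$ has a reduced schedule. If $P\in\Lang(\HH)$, then it has one
which carries an accepting run.
\end{lemma}

\begin{proof}
Take a schedule, with an accepting run if $P\in\Lang(\HH)$. Repeat its first and
last entries, so that it has the form $U_0,\dots,U_{n+1}$ with $n\ge1$ and the
two required inclusions hold.

If $U_i\subseteq U_{i+1}$ for some $1\le i<n$, delete $U_i$. Every event, and
every pair of concurrent events, still occurs in some set. So we still have a
schedule, and the two inclusions persist. In the run, delete $q_i$. Since
$U_{i-1}\cap U_{i+1}=U_{i-1}\cap U_i$ and
$q_i=\delta^0_{U_{i+1}\setminus U_i}(q_{i+1})$, we have
\[
  \delta^1_{U_{i-1}\setminus U_{i+1}}(q_{i-1})
  =\delta^0_{U_i\setminus U_{i-1}}(q_i)
  =\delta^0_{U_{i+1}\setminus U_{i-1}}(q_{i+1}),
\]
so what remains is an accepting run. Symmetrically, if $U_i\supseteq U_{i+1}$
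for some $1\le i<n$, delete $U_{i+1}$ and $q_{i+1}$. Continue until neither case
applies. \qed
\end{proof}

The following relation and sets are first-order definable. The formula for
$\lhd$ is the one used in~\cite{ABFF} to compare starting times.
\[
  x\lhd y\iff\exists z.\ z<y\wedge\neg(z<x),\qquad
  M(x)=\{y\mid\neg(y<x)\wedge\neg(x\lhd y)\}.
\]

\begin{lemma}\label{lem:define}
Let $U_0,\dots,U_{n+1}$ be a reduced schedule of a nonempty ipomset $P$, and let
$\rho(x)=\max(1,\ell(x))$. Then $\rho$ maps $P$ onto $\{1,\dots,n\}$. Moreover,
$\rho(x)<\rho(y)$ if and only if $x\lhd y$, and $U_{\rho(x)}=M(x)$.
\end{lemma}

\begin{proof}
The two inclusions give $\ell(x)\le n$ and $r(x)\ge1$ for all $x$. For
$2\le i\le n$, the value $i$ is taken on $U_i\setminus U_{i-1}\ne\emptyset$. The
value $1$ is taken on $U_1$, which is nonempty because $U_1=P$ if $n=1$ and
$U_1\not\subseteq U_2$ otherwise.

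As $r(z)\ge1$, we have $z<x$ iff $r(z)<\rho(x)$. So $x\lhd y$ means that
$\rho(x)\le r(z)<\rho(y)$ for some $z$. This implies $\rho(x)<\rho(y)$.
Conversely, if $i=\rho(x)<\rho(y)$, then any $z\in U_i\setminus U_{i+1}$ is a
witness. Lastly, $y\in U_{\rho(x)}$ iff $\rho(y)\le\rho(x)\le r(y)$, that is,
iff $y\in M(x)$. \qed
\end{proof}

We can now prove the second assertion of Thm.~\ref{th:main}.

\begin{proposition}\label{prop:tomso}
From an HDA $\HH$ one can construct an MSO sentence which defines $\Lang(\HH)$.
\end{proposition}

\begin{proof}
Let $P$ be nonempty, with a reduced schedule $U_0,\dots,U_{n+1}$. This schedule
carries an accepting run if and only if there is a map $q:P\to\HH$ such that,
for all $x,y\in P$:
\begin{enumerate}
\item $q(x)$ has type $M(x)$;
\item if $\rho(y)=\rho(x)+1$, then
  $\delta^1_{M(x)\setminus M(y)}(q(x))=\delta^0_{M(y)\setminus M(x)}(q(y))$;
\item if $\rho(x)=1$, then $\delta^0_{M(x)\setminus S}(q(x))\in\bot$;
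\item if $\rho(x)=n$, then $\delta^1_{M(x)\setminus T}(q(x))\in\top$.
\end{enumerate}
Indeed, by Lem.~\ref{lem:define} an accepting run gives such a map
$q(x)=q_{\rho(x)}$. Conversely, for $1\le i\le n$ choose $x_i$ with
$\rho(x_i)=i$ and put $q_i=q(x_i)$. Let $q_0$ and $q_{n+1}$ be the faces of
$q_1$ and $q_n$ in conditions 3 and~4. This is an accepting run.

Represent $q$ by one set variable per cell. The premises of conditions 2--4 are
first-order. By Lem.~\ref{lem:define} they say, respectively, that $x\lhd y$ and
no $z$ satisfies $x\lhd z\lhd y$; that no $z$ satisfies $z\lhd x$; and that no
$z$ satisfies $x\lhd z$.

Next, consider a conclist with successive labels $a_1,\dots,a_d$, a set
$A\subseteq\{1,\dots,d\}$ and a definable set $D$ of events. The statement that
$M(x)$ is this conclist and that $M(x)\setminus D$ occupies the positions in $A$
is expressed by
\begin{align*}
  \exists y_1\dots y_d.\ &M(x)=\{y_1,\dots,y_d\}
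  \wedge\bigwedge_{j<d}y_j\evord y_{j+1}
  \wedge\bigwedge_{j\le d}a_j(y_j)\\
  &\wedge\bigwedge_{j\in A}y_j\notin D
  \wedge\bigwedge_{j\notin A}y_j\in D .
\end{align*}
Condition 1 and the conclusions of conditions 2--4 are finite Boolean
combinations of such statements and of tests on the values of $q(x)$ and $q(y)$.

We obtain a sentence, depending only on $\HH$, which holds in $P$ if and only if
the given reduced schedule carries an accepting run. That schedule was
arbitrary, so by Lems.~\ref{lem:run} and~\ref{lem:reduce} the sentence holds in
$P$ if and only if $P\in\Lang(\HH)$.

The empty ipomset satisfies the sentence vacuously. It belongs to $\Lang(\HH)$
exactly when $\bot\cap\top$ contains a cell of empty type. If there is no such
cell, add the conjunct $\exists x.\,x=x$. \qed
\end{proof}

\section{Conclusion}

We have derived both directions of the theorem of~\cite{ABFF} from the
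definitions and two classical results. The Kleene theorem for HDAs is replaced
by a greedy colouring and an explicit automaton, at the price of an auxiliary
alphabet with $8k\cdot9^k|\Sigma|$ letters. We have not tried to minimise this
number.

The colouring uses the interval property only through~\eqref{eq:left}, which
shows where that property matters for the definability of subsumption closures.
The set quantifiers in Cor.~\ref{cor:closure} cannot be avoided: the ipomsets
$Q_n$ of Ex.~\ref{ex:layers} form a first-order definable set whose closure is
not first-order definable~\cite{ELZ}. It would be interesting to know whether
the encoding carries other results of trace theory over to HDAs.

\end{document}
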